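\documentclass[twocolumn,amsmath,amssymb,nofootinbib]{revtex4}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\newcommand\be{\begin{equation}}
\newcommand\ee{\end{equation}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cE}{{\cal E}}

\begin{document}

\title{Gapped Goldstones in motion:\\
a finite-momentum Goldstone theorem at finite charge density}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
At finite charge density, a broken generator that does not commute with the charge creates a mode whose energy $\Delta$ at zero momentum is fixed exactly by the chemical potential. We extend this theorem of Nicolis and Piazza to nonzero momentum $k$, without perturbation theory and without assuming a particle pole. We first show that, along any fixed direction, microcausality makes all two-point commutators derive from a Hamiltonian that is exactly linear in $k$. As a result the mode persists at every momentum, with a frequency spread of at most $|k|$. If no lighter state has its quantum numbers, its spectral line has a limiting shape on the much finer scale $k^2$, even at the edge of a phonon continuum. Barring degeneracy, the line is a single peak at $\Delta+k^2/2m_*$, of width $o(k^2)$, and $m_*$ obeys an exact sum rule. For the $SO(3)$ sigma model we derive the absence of lighter states from a lattice inequality valid at any coupling.
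\end{abstract}

\maketitle

\noindent
{\em Preliminary considerations.}
Goldstone theorems for matter at finite density are statements about zero momentum. A particularly sharp one is due to Nicolis and Piazza~\cite{NP}. Take a relativistic theory in the ground state $|\mu\ket$ of $\tilde H=H-\mu Q$, and an internal symmetry generator $Q_-$ with $[Q,Q_-]=-qQ_-$ and $\mu q>0$. If $Q_-$ is spontaneously broken, there is a zero-momentum excitation whose energy is exactly
\be\label{gap}
\Delta=\mu q\;.
\ee
Watanabe, Brauner and Murayama~\cite{WBM} extended this to non-relativistic systems and to unbroken $Q$. They also counted the modes, assuming that each pair of generators gives at most one.

Neither result says what happens when the excitation is set in motion. Both are compatible with a kinetic energy that scales as $k^2$, or as $|k|^{3/2}$, or with no definite kinetic energy at all. The last possibility does occur. In a free Fermi gas at finite isospin density, the density of $Q_-$ flips a fermion of velocity $\vec v$ at a cost $\Delta+\vec v\cdot\vec k+O(k^2)$. The sharp level~\eqref{gap} thus dissolves into a band of width proportional to $k$.

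What is known at $k\neq0$ rests on further input. Effective Lagrangians~\cite{WBM,NPPR,Cuomo} give a quadratic dispersion relation, and soft theorems~\cite{BJ} constrain scattering, but both take for granted that the mode is a particle. In non-relativistic gases, variational arguments bound its energy from above~\cite{KS}. Microcausality constrains the Taylor coefficients of a dispersion relation~\cite{HSSW,HNPZ}, and the most recent bounds cover gapped modes as well~\cite{CMM,PS}. They start, however, from a pole $\omega(k)$ that is assumed to exist and to be analytic near $k=0$.

One could try to supply the missing step by perturbation theory in $k$, but there are two obstacles. First, we do not know how the Hamiltonian of a strongly coupled medium depends on the total momentum. Second, when $Q$ is broken the level~\eqref{gap} is not isolated: soft phonons can be added to it at arbitrarily small cost. We will see that relativity removes the first obstacle, and that the resulting structure is rigid enough to overcome the second.

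\vspace{.3cm}

\noindent
{\em Assumptions and formalism.}
We work in $d\geq1$ space dimensions. The fields, which include the currents, are countably many operator-valued distributions with a common invariant domain containing $|\mu\ket$. A {\em local operator} is a bosonic polynomial in the fields, smeared with smooth test functions of compact support. Our general hypotheses are:
{\em (a)} $\tilde H$ and the momentum $\vec P$ are commuting self-adjoint operators that annihilate $|\mu\ket$, and $\tilde H\geq0$.
{\em (b)} Local operators commute at space-like separation.

The charges and $H$ may be spontaneously broken, and will enter only through their commutators with local operators. We translate local operators with the unbroken generators,
\be
A(t,\vec x)=e^{i(\tilde Ht-\vec P\cdot\vec x)}\,A\,e^{-i(\tilde Ht-\vec P\cdot\vec x)}\;.
\ee
Since $Q$ is internal, this moves the localization region of $A$ by $(t,\vec x)$.

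A {\em channel} is a linear space $\cA$ of local operators that is closed under translations and under commutation with $\tilde H$ and $\vec P$. It may consist of all local operators, or of those with given quantum numbers under an unbroken symmetry. For $A,B\in\cA$, the spectral function is defined by
\be\label{rho}
\int\! d^dx\,e^{-i\vec p\cdot\vec x}\bra[A^\dagger(t,\vec x),B]\ket_\mu
=\!\int\! d\omega\,e^{-i\omega t}\rho_{AB}(\omega,\vec p\,)\,,
\ee
where $\bra\cdots\ket_\mu$ is the expectation value in $|\mu\ket$. The integrand on the left is bounded, and by {\em (b)} it vanishes for $|\vec x|>|t|+{\rm const}$. The left-hand side is therefore continuous in $\vec p$ and polynomially bounded in $t$, and it makes sense to fix the momentum exactly.

Let $\Sigma$ be the energy-momentum spectrum of the states $\cA|\mu\ket$, and $\bar\Sigma$ that of the conjugate states $\cA^\dagger|\mu\ket$. The two terms of the commutator show that $\rho_{AB}$ is supported in the closed set
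\be
S=\Sigma\cup(-\bar\Sigma)\;.
\ee
Positive frequencies belong to the channel and negative ones to its conjugate.

We now fix an arbitrary direction $\hat n$, call $x_1$ the coordinate along it, and set $\vec p=k\hat n$, with $k$ of either sign. We will first find a representation of $\rho_{AB}(\omega,k)$ that holds in any channel. We will then apply it to broken generators that do not commute with $Q$, called `NC' in~\cite{NP}, and finally to a class of commuting (`C') ones.

\vspace{.3cm}

\noindent
{\em The Hamiltonian at fixed momentum.}
The states $A|\mu\ket$ and $B|\mu\ket$ need not be orthogonal when $A$ and $B$ are far apart. For this reason we replace their inner product by the double commutator familiar from the $f$-sum rule,
\be\label{inner}
(A,B)=\int\! d^{d-1}x_\perp\,\bra[A^\dagger(0,\vec x_\perp),[\tilde H,B]]\ket_\mu\;.
\ee
The integral runs over the directions orthogonal to $\hat n$, and converges by {\em (b)}. The form is non-negative. Indeed, by {\em (a)},
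\be\label{positive}
\bra[A^\dagger,[\tilde H,A]]\ket_\mu=\bra A^\dagger\tilde HA\ket_\mu+\bra A\tilde HA^\dagger\ket_\mu\geq0\;.
\ee
If we apply this to the integral of $A(0,\vec x_\perp)$ over a large transverse cube and divide by the volume of the cube, we obtain $(A,A)\geq0$ in the limit.

Dividing out null vectors and completing, we turn $\cA$ into a Hilbert space $\cK$. Transverse translations act trivially on it. The maps $U(t)A=A(-t,\vec0\,)$ and $T(y)A=A(0,y\hat n)$ are commuting, strongly continuous unitary groups.

Let $\cK_y$ be the closed span of the operators localized in the wedge $x_1+|t|<y$. These subspaces increase with $y$, and
\be\label{wedges}
T(y)\cK_0=\cK_y\;,\qquad U(t)\cK_y\subset\cK_{y+|t|}\;.
\ee
Every local $A$ is localized in a region $|x_1|+|t|<R$. It then belongs to $\cK_R$, and by {\em (b)} it is orthogonal to $\cK_{-R}$. Hence the union of the $\cK_y$ is dense and their intersection is zero.

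These are the hypotheses of the translation representation theorem~\cite{LP}. It states that if the translates $T(y)\cK_0$ of a closed subspace increase with $y$, have dense union and have zero intersection, then $\cK$ is unitarily equivalent to $L^2(\mathbb R;\cN)$ for some Hilbert space $\cN$. Under the equivalence $T(y)$ becomes $\psi(x)\to\psi(x-y)$, and $\cK_y$ becomes the functions supported in $x\leq y$.

Each local $A$ thus has an $\cN$-valued wave function $\psi_A$, supported in $[-R,R]$. Its Fourier transform
\be
v_A(k)=\int\! dx\,e^{-ikx}\psi_A(x)
\ee
is an entire function of $k$. Moreover, eq.~\eqref{wedges} and its adjoint show that $U(t)$ enlarges the support of a wave function by at most $|t|$ on each side.

We next restrict $U(t)$ to fixed momentum. Take $\xi\in\cN$ and a scalar $\varphi\in L^2$ of compact support, and let $G_\varphi(k)$ be the Fourier transform of $U(t)(\varphi\xi)$. Since $U(t)$ commutes with convolutions, $\hat\varphi_1G_{\varphi_2}=\hat\varphi_2G_{\varphi_1}$. Therefore
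\be
u_t(k)\,\xi=G_\varphi(k)/\hat\varphi(k)
\ee
does not depend on $\varphi$, and is entire in $k$. Choose for $\varphi$ the characteristic function of $[-\epsilon,\epsilon]$ with $\epsilon=1/(1+|k|)$. Then $|\hat\varphi(k)|\geq\epsilon$, and the Schwarz inequality gives
\be\label{type}
\|u_t(k)\|\leq2e\,\big(1+|t|+|tk|\big)^{1/2}\,e^{|t\,{\rm Im}\,k|}\;.
\ee

By linearity and continuity, $U(t)$ acts as $\hat\psi(k)\to u_t(k)\hat\psi(k)$ on every $\psi$ of compact support. So $u_t(k)$ is a group in $t$. It is strongly continuous, because $L^2$ convergence within a fixed compact support implies pointwise convergence of Fourier transforms. It is unitary for real $k$, as one sees from $\|U(t)(\varphi\xi)\|=\|\varphi\xi\|$ by letting $|\hat\varphi|^2$ approach a delta function. By Stone's theorem, $u_t(k)=e^{-itH(k)}$ with $H(k)$ self-adjoint on $\cN$.

Now we use Bernstein's inequality~\cite{Boas}: if an entire function of exponential type at most $\sigma$ is bounded by $M$ on the real axis, its derivative is bounded there by $\sigma M$. By~\eqref{type} we can apply it twice to the matrix elements of $u_t(k)$, with $\sigma=|t|$. We get $\|\partial_ku_t\|\leq|t|$ and $\|\partial_k^2u_t\|\leq t^2$ for real $k$. Taylor's formula then reads
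\be\label{taylor}
i\,\frac{u_t(k)-1}{t}=i\,\frac{u_t(0)-1}{t}+kV_t+r\;,
\ee
where $V_t=i\partial_ku_t(0)/t$ has norm at most one and $\|r\|\leq k^2|t|/2$.

A vector lies in the domain of the generator of a unitary group if and only if its difference quotient stays bounded as $t\to0$. By~\eqref{taylor}, all the $H(k)$ therefore have the same domain. On that domain $V_t$ converges as $t\to0$, while $r$ disappears. We conclude that
\be\label{linear}
H(k)=H_0+kV\;,\qquad V=V^\dagger\;,\quad\|V\|\leq1\;,
\ee
for all real $k$, with no higher-order terms.

To make contact with correlators, apply $i\partial_t$ to~\eqref{rho}. The left-hand side becomes $\int dy\,e^{-iky}\,(T(y)A,U(t)B)$, which equals $\bra v_A(k),u_t(k)v_B(k)\ket$. Here $\bra\cdot,\cdot\ket$ is the inner product of $\cN$. Thus
\be\label{rep}
\omega\,\rho_{AB}(\omega,k)=\big\bra v_A(k),\,\delta(\omega-H_0-kV)\,v_B(k)\big\ket\;.
\ee

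The operator $H(k)$ has no spurious spectrum:
\be\label{spectrum}
\omega\in{\rm spec}\,H(k)\quad\Longrightarrow\quad(\omega,k\hat n)\in S\;.
\ee
To see this, suppose that $(\omega,k\hat n)\notin S$, and let $F$ be a sufficiently narrow real bump function centered at $\omega$. Integrating~\eqref{rep} against $F^2$ gives $F(H(k'))v_A(k')=0$ for all $A$ and all $k'$ near $k$. The $v_A$ are dense in $L^2(\mathbb R;\cN)$, and $F(H(k'))$ is continuous in $k'$. Hence $F(H(k))=0$, and $\omega$ is not in the spectrum.

Generators linear in $k$ have appeared in related contexts. Finite propagation speed is known to force a Dirac-type Hamiltonian on a single particle with a given position operator and finitely many components~\cite{Castrigiano}. Gavassino takes such a form as the starting point for bounds on relaxation spectra~\cite{Gavassino}. A representation like~\eqref{rep} is also suggested by the Herglotz property of retarded correlators with mild high-energy growth~\cite{CLSZ}, combined with the operator models of two-variable Herglotz functions~\cite{ATY}. In our derivation the position operator comes out of the field theory, a single pair $H_0,V$ serves the whole channel, and no restriction on the dimensions of the operators is needed.

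\vspace{.3cm}

\noindent
{\em NC-generators: arbitrary momentum.}
Let $J^\nu$ be the conserved current of $Q_-$, evolving with $H$, and let $Q_+=Q_-^\dagger$. We smear it with a real test function $h$ of unit integral,
\be
a=\int\! d^{d+1}x\,h\,J^0\;,\qquad b^i=\int\! d^{d+1}x\,h\,J^i\;,
\ee
write $b=\hat n\cdot\vec b$, and choose a channel that contains these operators. Current conservation and $[Q,J^\nu]=-qJ^\nu$ give
\be\label{ward0}
[\tilde H,a]=\Delta\,a+[P_i,b^i]\;.
\ee
Differentiating the action of $U(t)$ and $T(y)$, we see that commutation with $\tilde H$ and with $\hat n\cdot\vec P$ acts on $v_A(k)$ as $H(k)$ and as $k$, respectively. (The difference quotients converge in $\cK$ within a fixed support, and hence at each $k$.) Commutators with $\vec P_\perp$ are null. Eq.~\eqref{ward0} becomes
\be\label{ward}
(L+kV)\,v_a(k)=k\,v_b(k)\;,\qquad L\equiv H_0-\Delta\;.
\ee
In particular, the vector $g\equiv v_a(0)$ obeys $Lg=0$.

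For $A=a$ and $\vec p=0$, the left-hand side of~\eqref{rho} is $e^{-i\Delta t}\bra[Q_+,B]\ket_\mu$. Comparing with~\eqref{rep},
\be\label{overlap}
\bra g,v_B(0)\ket=\Delta\,\bra[Q_+,B]\ket_\mu\;.
\ee
So $g\neq0$ as soon as the channel contains an order parameter $B$ for $Q_+$, which we assume from now on. This is the theorem of~\cite{NP}. Taking $B=a$ we find $\|g\|^2=\Delta N$, where $N=\bra[Q_+,J^0]\ket_\mu$ is the density of the charge $[Q_+,Q_-]$. Thus $N$ is itself an order parameter, as observed in~\cite{WBM}.

Since all the $H(k)$ act on the same space, we can now use the same vector $g$ at any momentum. From~\eqref{linear},
\be\label{spread}
\|(H(k)-\Delta)\,g\|\leq|k|\,\|g\|\;.
\ee
In this state the root-mean-square distance of the frequency from $\Delta$ is at most $|k|$. By~\eqref{spectrum}, for every $k$ there is a point $(\omega,k\hat n)\in S$ with $|\omega-\Delta|\leq|k|$.\footnote{Locality has long been known to constrain the shape of the spectrum when Lorentz invariance is broken~\cite{BB}. Eq.~\eqref{spread} also controls how the weight of a specific state is distributed.} For $|k|<\Delta$ it describes positive-energy excitations of the channel. The bound cannot be improved in general. A chiral current in $d=1$ has $b=a$, and~\eqref{ward} then gives $\omega=\Delta+k$.

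The mean frequency is known exactly. Take the inner product of~\eqref{ward} with $g$, divide by $k$, and let $k\to0$. This gives $\bra g,Vg\ket=\bra g,v_b(0)\ket$, and by~\eqref{overlap}
\be\label{velocity}
\frac{\bra g,H(k)g\ket}{\|g\|^2}=\Delta+k\,\frac{\bra[Q_+,\hat n\cdot\vec J\,]\ket_\mu}{N}\;.
\ee
The mean velocity is the current of $[Q_+,Q_-]$ divided by its density.

\vspace{.3cm}

\noindent
{\em NC-generators: the dispersion relation.}
The Fermi gas shows that we need another hypothesis to go further. We ask that the mode have nothing to decay into just below it:
{\em (c)} There are constants $\delta>0$, $k_0>0$ and $C\geq0$ such that $S$ has no point with
\be\label{stable}
|\vec p\,|<k_0\;,\qquad\Delta-\delta<\omega<\Delta-C\vec p^{\,2}\;.
\ee
This holds, with $\delta=\Delta$ and $C=0$, whenever no state of the channel has energy below $\Delta$. Allowing $C>0$ leaves room for a negative kinetic energy. Nothing is assumed above $\Delta$, where a continuum may begin immediately. We take $k_0$ small enough that $Ck_0^2<\delta$.

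Let $\cE$ be the kernel of $L$, and $\Pi$ the projector onto it. Formal second-order perturbation theory would give the kinetic energy $-k^2\,\Pi VL^{-1}V\Pi$. We have to show that this expression converges at threshold, and that it does describe the spectral line. The tools are borrowed from homogenization theory~\cite{KV,Tartar,BS}.

We begin with convergence. By~\eqref{spectrum} and {\em (c)}, for $|k|<k_0$ the operator $L+kV$ has no spectrum in $(-\delta,-Ck^2)$. The polynomial $(\lambda+\delta)(\lambda+Ck^2)$ is then non-negative on its spectrum, so that
\begin{align}
\|(L+kV)\eta\|^2+(\delta+Ck^2)\bra\eta,(L+kV)\eta\ket&\nonumber\\
+\,C\delta k^2\|\eta\|^2&\geq0\label{square}
\end{align}
for all $\eta$ in the domain of $L$. Define $|\eta|_*=\|\,|L|^{1/2}\eta\|$, and suppose first that $\eta$ lies in the spectral subspace $0\leq L\leq\delta$. Then $\bra\eta,L\eta\ket=|\eta|_*^2$, and the first term of~\eqref{square} is at most $2\delta|\eta|_*^2+2k^2\|\eta\|^2$. Choosing the sign of $k$ opposite to that of $\bra\eta,V\eta\ket$, we find
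\be
|\bra\eta,V\eta\ket|\leq\frac{4|\eta|_*^2}{|k|}+\Big(C+\frac2\delta\Big)|k|\,\|\eta\|^2\;.
\ee
Set $|k|=k_0|\eta|_*/(2\sqrt\delta\,\|\eta\|)$, which is less than $k_0$, or let $k\to0$ if $|\eta|_*=0$. The result is
\be\label{key}
|\bra\eta,V\eta\ket|\leq c\,\|\eta\|\,|\eta|_*\;,
\ee
with $c$ depending only on $\delta$, $k_0$ and $C$. This extends to every $\eta$ with finite $|\eta|_*$, at the price of a larger $c$. Indeed, $L$ has no spectrum in $(-\delta,0)$, so the part of $\eta$ outside the subspace just considered has norm at most $|\eta|_*/\sqrt\delta$, and $V$ is bounded. Eq.~\eqref{key} says that states close to threshold are slow.

For $\xi\in\cE$, eq.~\eqref{key} gives $\bra\xi,V\xi\ket=0$. Replace $\eta$ by $\eta+s\xi$ in~\eqref{key}, which does not change $|\eta|_*$, and send the complex number $s$ to infinity with a suitable phase. We get
\be
|\bra V\xi,\eta\ket|\leq\tfrac c2\,\|\xi\|\,|\eta|_*\;.
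\ee
The choice $\eta=\Pi V\xi$ shows that $\Pi V\Pi=0$. Next let $\theta_\epsilon$ be the spectral projector onto $|L|>\epsilon$. The choice $\eta=|L|^{-1}\theta_\epsilon V\xi$ shows that $\|\,|L|^{-1/2}\theta_\epsilon V\xi\|\leq\frac c2\|\xi\|$ for every $\epsilon>0$. Hence $W=|L|^{-1/2}V\Pi$ is a bounded operator, with range orthogonal to $\cE$, and
\be\label{D}
D=-W^\dagger\,{\rm sgn}(L)\,W=-\Pi VL^{-1}V\Pi
\ee
is a bounded self-adjoint operator on $\cE$.

We now show that $D$ controls the line. Fix $\zeta\in\cN$ and a non-real $z$, and let $w_k$ be the solution of
\be\label{resolvent}
(L+kV)\,w_k=k^2(z\,w_k+\zeta)\;.
\ee
Self-adjointness gives $\|w_k\|\leq\|\zeta\|/|{\rm Im}\,z|$, and then~\eqref{resolvent} gives $\|Lw_k\|=O(k)$. On the spectrum of $L$ we have $|\lambda|\leq\lambda+2\lambda^2/\delta$. Using this, then~\eqref{resolvent}, then~\eqref{key},
\begin{align}
|w_k|_*^2&\leq\bra w_k,Lw_k\ket+O(k^2)\nonumber\\
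&\leq c\,|k|\,\|w_k\|\,|w_k|_*+O(k^2)\;.
\end{align}
It follows that $|w_k|_*=O(k)$.

Let $w$ be a weak limit of $w_k$ along a sequence $k\to0$. Since $Lw_k\to0$, it belongs to $\cE$. For $\xi\in\cE$ define $\chi=-L^{-1}\theta_\epsilon V\xi$. Take the inner product of~\eqref{resolvent} with $\xi+k\chi$ and divide by $k^2$:
\be\label{test}
\frac{\bra(1-\theta_\epsilon)V\xi,w_k\ket}{k}+\bra\chi,Vw_k\ket=\bra\xi+k\chi,z\,w_k+\zeta\ket\,.
\ee
The first term is bounded by $\|(1-\theta_\epsilon)W\xi\|\,|w_k|_*/|k|$. Since $W\xi$ is orthogonal to $\cE$, this vanishes as $\epsilon\to0$, uniformly for small $k$. As $k\to0$ the second term tends to $\bra\chi,Vw\ket$, which in turn tends to $\bra\xi,Dw\ket$ as $\epsilon\to0$. We are left with $(D-z)w=\Pi\zeta$. This fixes $w$ independently of the sequence, so that
\be\label{weak}
\Big(\frac{H(k)-\Delta}{k^2}-z\Big)^{-1}\longrightarrow\;(D-z)^{-1}\,\Pi
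\ee
weakly as $k\to0$.

Finally, take the expectation value of~\eqref{weak} in $v_a(k)$, which converges in norm to $g$. On the two sides we get the Stieltjes transforms of positive measures, with total masses $\|v_a(k)\|^2$ and $\|g\|^2$. Both the transforms and the masses converge, and so the measures converge weakly. In view of~\eqref{rep}, we have proved that under {\em (a)}, {\em (b)} and {\em (c)}
\be\label{main}
\lim_{k\to0}\int\! d\omega\;\omega\rho_{aa}(\omega,k)\,F\Big(\frac{\omega-\Delta}{k^2}\Big)=\bra g,F(D)\,g\ket
\ee
for every bounded continuous function $F$. Eq.~\eqref{main} is the central result of this paper. It has three consequences.

{\em (i)} Asymptotically, all the spectral weight of the broken charge density lies at distances $O(k^2)$ from $\Delta$. No finite fraction of it can follow a law like $|k|$, $|k|^{3/2}$ or $k^2\log|k|$.

{\em (ii)} Suppose that the level is non-degenerate, meaning that $g$ spans $\cE$. (A continuum that starts at $\Delta$ is not a degeneracy; only a second normalizable eigenvector of $H_0$ is.) Then $D$ is a real number, possibly zero, which we call $1/2m_*$. The limit~\eqref{main} is a single delta function. Therefore there is a window of width $o(k^2)$ around
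\be\label{dispersion}
E(k)=\mu q+\frac{k^2}{2m_*}
\ee
that carries a fraction of the weight tending to one. Any other operator $B$ of the channel sees the same line. By~\eqref{weak} and~\eqref{overlap}, its weight in $\rho_{BB}$ tends to $|\bra[Q_+,B]\ket_\mu|^2/N$.

{\em (iii)} If $\cE$ has finite dimension, the level splits into that many sharp parabolic branches, counted with multiplicity. Their coefficients are the eigenvalues of $D$. Suppose in particular that $\cE$ is spanned by the vectors $g_\alpha$ of several generators $Q_\alpha$ with the same $q$. Their Gram matrix is $\Delta\bra[Q_\alpha^\dagger,J^0_\beta]\ket_\mu$, so the number of branches is the rank of this matrix. This is the number of zero-momentum modes found in~\cite{WBM} under the corresponding assumption. We learn that each of them continues to a sharp branch.

Some condition on $\cE$ is unavoidable in {\em (ii)}. For two decoupled systems with equal $\Delta$ and different $m_*$, the total charge density shows two lines.

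It remains to express $D$ through correlators. Write $v_a(k)=g+k\,y_k$, where $y_k$ tends to $y=v_a'(0)$. By~\eqref{ward}, $Ly_k=v_b(k)-Vv_a(k)$. This converges and $L$ is closed, so $v_b(0)=Vg+Ly$. Using $Lg=0$ and $\Pi Vg=0$, we find
\begin{align}
f&\equiv\lim_{k\to0}\frac1{k^2}\int\! d\omega\;\omega(\omega-\Delta)\,\rho_{aa}(\omega,k)\nonumber\\
&=\bra y,Ly\ket+2\,{\rm Re}\,\bra y,Vg\ket\;.
\end{align}
The vector $v_b(0)$ is orthogonal to $\cE$ and lies in the domain of $|L|^{-1/2}$. Expanding $\bra v_b(0),L^{-1}v_b(0)\ket$ gives $-\bra g,Dg\ket+f$. In the non-degenerate case this is the sum rule
\be\label{mass}
\frac{\mu q\,N}{2m_*}=f-\int\! d\omega\,\frac{\omega\,\rho_{bb}(\omega,0)}{\omega-\mu q}\;.
\ee
In general the left-hand side is $\bra g,Dg\ket$. The integral converges absolutely, and $f$ is an equal-time nested commutator of smeared densities. The smearing function cancels between the two terms, because by~\eqref{main} the limiting line does not depend on it. Eq.~\eqref{mass} is a relativistic counterpart of the Edwards--Fisher formula for the spin-wave stiffness~\cite{EF}. Here the existence of the quadratic law is part of the conclusion.

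We also note that
\be\label{Dbounds}
-C\leq D\leq1/\delta\;.
\ee
The lower bound follows from~\eqref{weak}, since $(H(k)-\Delta)/k^2$ has no spectrum in $(-\delta/k^2,-C)$. The upper bound holds because only the part $L\leq-\delta$ contributes positively to~\eqref{D}, and $\|V\|\leq1$.

\vspace{.3cm}

\noindent
{\em C-generators: quadratic gapless modes.}
The argument also covers some gapless modes, for which the classic analysis of Nielsen and Chadha~\cite{NC} presupposes a dispersion relation. Let $Q_-$ commute with $Q$, so that $\Delta=0$, and let $N>0$. Suppose that its current belongs to a channel whose conjugate is gapped, with all energies in $\bar\Sigma$ at least $\delta>0$. This is the pattern of the perturbative spectrum of the kaon condensation model~\cite{kaon}, where the channel is singled out by an unbroken $U(1)$.

In~\eqref{inner}, replace $[\tilde H,B]$ by $[\tilde H,B]+\frac\delta2B$. The expression~\eqref{positive} becomes
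\be
\bra A^\dagger(\tilde H+\tfrac\delta2)A\ket_\mu+\bra A(\tilde H-\tfrac\delta2)A^\dagger\ket_\mu\;,
\ee
which is still non-negative. All the steps above go through, with $(\omega+\frac\delta2)\rho$ in place of $\omega\rho$ and with $\|g\|^2=\frac\delta2N$. Hypothesis {\em (c)} now holds automatically, with $C=0$. If the level is non-degenerate, the Goldstone is therefore a line at $k^2/2m_*$ of width $o(k^2)$.

\vspace{.3cm}

\noindent
{\em The linear $SO(3)$ sigma model.}
Let us check hypothesis {\em (c)} in the example of~\cite{NP}, a scalar triplet with potential $\frac12m^2\vec\phi^{\,2}+\frac14\lambda(\vec\phi^{\,2})^2$. The charge $Q$ rotates $\Phi=(\phi_1+i\phi_2)/\sqrt2$, so $q=1$, and we take $\mu>0$. The reflection $\phi_3\to-\phi_3$ commutes with $\tilde H$, and the current of $Q_-$ is odd under it. Our channel consists of all odd operators. At tree level the lightest odd state is a $\phi_3$ quantum at rest, with energy $\mu$. At strong coupling one might fear a lighter bound state. We will exclude this with the random-walk expansion~\cite{BFS}, whose weights remain positive at finite $\mu$~\cite{Endres}.

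Put the model on a periodic Euclidean lattice, with spacing $\ell$ and time extent $\beta$. The weight is a product of $O(3)$-invariant single-site measures and of exponentials of link terms. A spatial link contributes $\kappa\,\vec\phi_x\cdot\vec\phi_y$ to the exponent, with $\kappa>0$. A link from $x$ to the next site $y$ in time contributes~\cite{HK}
\be
\kappa\,\big(e^{\mu\ell}\,\Phi^*_y\Phi_x+e^{-\mu\ell}\,\Phi_y\Phi^*_x+\phi_{3y}\phi_{3x}\big)\;.
\ee
Expand all these exponentials. The series converges absolutely for $\lambda>0$. By $O(3)$ invariance, the single-site integral of $2n$ field components is a positive constant, depending only on $n$, times a sum over pairings. A pair gives one if it is $\Phi\Phi^*$ or $\phi_3\phi_3$, and zero otherwise.

Any correlator is then a sum over diagrams, made of closed loops and of open strands that join the external fields in pairs. A loop that winds $j$ times around the time circle gives $1+2\cosh(j\beta\mu)$. A strand from $\Phi^*$ to $\Phi$ gives $e^{\mu s}$, where $s$ is its net time displacement. A strand between two $\phi_3$'s gives one, and all other strands give zero. The remaining factors are positive, and do not depend on which components the external fields are.

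Let $B$ be a monomial in $\Phi$, $\Phi^*$ and $\phi_3$ that is odd in $\phi_3$ and is located at times in $(-r,0)$. Let $\bar B_\tau$ be its complex conjugate, reflected in time and then shifted by $\tau>0$. Every nonzero diagram for $\bra\bar B_\tau B\ket$ contains a $\phi_3$ strand that runs from one monomial to the other. For $\beta\geq2\tau+2r$ this strand has $|s|\geq\tau$, however it winds. Its factor thus obeys $1\leq e^{-\mu\tau}(e^{\mu s}+e^{-\mu s})$. The two terms in parentheses are the factors that the same strand would have if its ends were $\Phi$ and $\Phi^*$, in either order. Since all diagrams are non-negative,
\be\label{walk}
0\leq\bra\bar B_\tau B\ket\leq e^{-\mu\tau}\sum\bra\bar B'_\tau B''\ket\;.
\ee
The finite sum runs over all ways of replacing one $\phi_3$ in one monomial by $\Phi$, and one $\phi_3$ in the other by $\Phi^*$.

Eq.~\eqref{walk} holds at any coupling, spacing and volume. Its two sides contain the same number of fields, so it survives field renormalization, as well as smearing with non-negative test functions. It is therefore inherited by any zero-temperature continuum limit. We do not construct that limit here; we consider any such limit that satisfies {\em (a)} and {\em (b)}.

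There, the left-hand side is the expectation value of $e^{-\tau\tilde H}$ in the state prepared by $B$. The correlators on the right are matrix elements of $e^{-\tau\tilde H}$, and are bounded in $\tau$. So the state prepared by $B$ has no spectral weight below $\mu$. These states span the odd sector, and hence
\be\label{truegap}
\tilde H\geq\mu\qquad\mbox{on all odd states}\;.
\ee
Periodic boundary conditions average over the phase of the condensate. This is harmless, because $B$ has definite charge and $\bra\bar B_\tau B\ket$ does not depend on that phase.

Whenever the density is nonzero we have $g\neq0$. The energy found in~\cite{NP} is then the exact bottom of the odd spectrum. The channel is its own conjugate, so {\em (c)} holds with $C=0$ and $\delta=2\mu$. Eq.~\eqref{main} thus applies at any coupling, with $0\leq D\leq1/2\mu$.

The tree-level theory provides a check. There $H(k)=\mu\sigma_3+k\sigma_1$ on the one-particle states of $\phi_3$, with eigenvalues $\pm\sqrt{\mu^2+k^2}$, and~\eqref{D} gives $D=1/2\mu$. Up to normalization and smearing, $\rho_{aa}=(\omega+\mu)^2\,{\rm sgn}(\omega)\,\delta(\omega^2-k^2-\mu^2)$, while $\rho_{bb}(\omega,0)=0$. Hence $\mu N=2\mu^2$ and $f=\mu$, and the sum rule~\eqref{mass} gives $m_*=\mu$ as well.

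\vspace{.3cm}

\noindent
{\em Concluding remarks.}
The gap theorem of~\cite{NP} is the $k=0$ case of eq.~\eqref{spread}, which needs only locality and the positivity of~\eqref{positive}. That positivity holds in thermal equilibrium too, so eqs.~\eqref{rep}, \eqref{spread} and~\eqref{velocity} remain true at finite temperature. With the spectral condition {\em (c)}, the theorem extends to the full line shape at order $k^2$.

Some questions remain open. We have shown that a non-degenerate line is narrow compared with $k^2$, but not that it contains an exact delta function at fixed $k\neq0$. For the sigma model we have established {\em (c)}, whereas non-degeneracy beyond tree level remains an assumption. And for a gapped Goldstone that can decay, we have only the results of order $k$. In that case a width $o(k^2)$ cannot be expected in general, since the weakly coupled example of~\cite{Cuomo} has a decay rate proportional to $k^2$.

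\end{document}
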